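\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def \G {{\Gamma}}
\def \g {{\gamma}}
\def \e {{\varepsilon}}
\def \R {{\mathbb R}}
\def \H {{\mathbb H}}
\def \Z {{\mathbb Z}}
\def \ca {{\mathfrak a}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\begin{document}
\title[Large values in the hyperbolic circle problem]{Large Values of the Remainder in the Hyperbolic Circle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the remainder in the hyperbolic circle problem is $\Omega_-(X^{1/2}\log\log\log X)$ for every cocompact or congruence group and every pair of points. In particular it is never $O(X^{1/2})$. We extend this to cocompact lattices in all even dimensions.
\end{abstract}

\maketitle

\section{Introduction}
Let $\G\subset\mathrm{PSL}_2(\R)$ be a cofinite Fuchsian group. For two points $z,w$ of the hyperbolic plane $\H^2$ put
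\begin{equation*}
N(R)=\#\{\g\in\G\mid d(z,\g w)\leq R\}.
\end{equation*}
Let $u_j$ be real orthonormal eigenfunctions spanning the discrete spectrum of the Laplacian on $\G\backslash\H^2$, with eigenvalues $\lambda_j=1/4+t_j^2$. Let $h_R$ be the Selberg transform of the ball of radius $R$, given in (\ref{ball}) below. The \emph{hyperbolic circle problem} asks for the size of
\begin{equation}\label{remainder}
E(R)=N(R)-\sum_{\lambda_j\leq 1/4}h_R(t_j)u_j(z)u_j(w).
\end{equation}
The results are often written in the variable $X=2\cosh R\sim e^R$. Selberg proved that $E(R)=O(e^{2R/3})$ (see \cite{Good,Iwaniec}), and the conjectured bound is $O(e^{(1/2+\e)R})$. Chatzakos and Dimakis \cite{CD} have recently shown that for cocompact $\G$, any $w$ and almost every $z$,
\begin{equation}\label{almost-all}
E(R)=O\big(e^{R/2}R^{3/2}(\log R)^{1/2+\e}\big).
\end{equation}
Voskou \cite{Voskou} obtained similar bounds in related counting problems, and pointed out that it is not known whether the logarithmic factors are optimal. The first question in this direction is whether any factor beyond $e^{R/2}$ is needed. For the Euclidean circle problem the corresponding question was answered by Hardy \cite{Hardy}.

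When $z=w$ the answer is due to Phillips and Rudnick \cite{PR}. For cocompact and for congruence groups they proved that
\begin{equation}\label{PR-bound}
E(R)=\Omega_-\big(e^{R/2}(\log R)^{1/4-\delta}\big)\quad\textrm{for every }\delta>0.
\end{equation}
Their proof depends on the positivity of the coefficients $u_j(z)^2$, and so does not apply to $z\neq w$. The same restriction to $z=w$ appears in the theorem of \cite{CD} that the normalized mean square of $E$ is unbounded. For $z\neq w$, Chatzakos \cite{Chatzakos} proved under additional hypotheses that $E(R)=\Omega_\pm(e^{R/2})$. As far as we know it has remained open whether $e^{-R/2}E(R)$ can be bounded when $z\notin\G w$.

We show that it cannot. For $r>0$ write
\begin{equation*}
\nu(r)=\#\{\g\in\G\mid d(z,\g w)=r\}.
\end{equation*}

\begin{theorem}\label{main}
Let $\G$ be a cocompact Fuchsian group or a congruence subgroup of $\mathrm{PSL}_2(\Z)$, and let $z,w\in\H^2$ be arbitrary. For every $r_0>0$ with $\nu(r_0)>0$ we have
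\begin{equation*}
\liminf_{R\to\infty}\frac{E(R)}{e^{R/2}\log\log R}\leq-\frac{\nu(r_0)}{2\pi\sqrt{2\sinh r_0}}.
\end{equation*}
\end{theorem}

Thus the bound (\ref{almost-all}) cannot be improved to $O(e^{R/2})$ at a single point $z$. No assumption is made about linear relations among the $t_j$, about their multiplicities, or about the zeros of the $u_j$.

The proof runs as follows. For large $R$ the function $e^{-R/2}E(R)$ is modelled by a trigonometric series with frequencies $t_j$. This series is defined on the whole real line, although it counts nothing when its argument is negative. We evaluate it there by the pre-trace formula, and find that each distance $r_0=d(z,\g w)$ produces a \emph{logarithmic} singularity at $-r_0$. Dirichlet's approximation theorem then carries the large values near $-r_0$ to large positive radii.

The last step is the method of Littlewood \cite{Littlewood} and Hardy \cite{Hardy}, and it is applied in \cite{PR} to the singularity at the origin, which is present only when $z\in\G w$. The idea of evaluating such a series outside the range where it represents a remainder was used by Jurkat \cite{Jurkat} for the Mertens function. Singularities of the wave kernel at the distances $d(z,\g w)$ were used by Jakobson and Polterovich \cite{JP} for off-diagonal lower bounds on the spectral function.

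The argument works in every even dimension $n$, where the sign depends on $n$ modulo $4$. Put $\rho=(n-1)/2$. For a lattice acting on $\H^n$ we write $\lambda_j=\rho^2+t_j^2$ and define $E(R)$ by (\ref{remainder}), with $\rho^2$ in place of $1/4$. For upper bounds in this setting see \cite{LP,CD}, and for lower bounds when $z=w$ see \cite{PR}.

\begin{theorem}\label{even}
Let $n\geq2$ be even, let $\G$ be a cocompact lattice of orientation preserving isometries of $\H^n$, and let $z,w\in\H^n$. Let $r_0>0$ and
\begin{equation*}
0<c<\frac{\nu(r_0)}{n\pi(2\sinh r_0)^{\rho}}.
\end{equation*}
Then for every sufficiently large $Y$ there is an $R\in[\sqrt Y,Y]$ with
\begin{equation*}
(-1)^{n/2}E(R)\geq c\,e^{\rho R}\log\log Y.
\end{equation*}
Moreover, for every $V>0$ there is an $L>0$ such that each interval $[Y,Y+L]$ with $Y\geq0$ contains an $R$ with $(-1)^{n/2}E(R)\geq Ve^{\rho R}$.
\end{theorem}

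On the diagonal the same lemmas remove the $\delta$ from (\ref{PR-bound}):

\begin{theorem}\label{diagonal}
Let $\G$ be as in Theorem \ref{main} and let $z=w$. Then
\begin{equation*}
E(R)=\Omega_-\big(e^{R/2}(\log R)^{1/4}\big).
\end{equation*}
\end{theorem}

We remark that Theorems \ref{main} and \ref{diagonal} hold for every cofinite Fuchsian group whose Eisenstein series satisfy the condition (\ref{Eis}) below. We do not treat other cofinite groups. Nor does the method give unboundedness in the opposite direction, or in odd dimensions, where the singularities at negative radii are only jumps.

\section{The remainder at negative radii}\label{sec:negative}
In this section $n=2m$ is even, so that $\rho=m-1/2$, and $\G$ is cocompact. We put $a_j=u_j(z)u_j(w)$, and we write $t_j>0$ to mean $\lambda_j>\rho^2$. Implied constants may depend on $\G$, $z$, $w$, $r_0$ and on auxiliary functions, but never on $\e$ or $R$. The positive $t_j$ are bounded away from zero. By the upper bounds in the global and local Weyl laws,
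\begin{equation}\label{Weyl}
\sum_{0<t_j\leq T}(1+\abs{a_j})\ll T^n\qquad(T\geq1).
\end{equation}

We recall the pre-trace formula (see \cite[Chapter XI]{Chavel}, \cite[Theorem 7.4]{Iwaniec}). Smooth compactly supported radial kernels $k(r)=\Phi(2\cosh r)$ correspond bijectively to even functions $g(u)=G(2\cosh u)$ in $C_c^\infty(\R)$ through
\begin{equation}\label{Abel}
G(y)=\int_{\R^{n-1}}\Phi(y+\abs x^2)\,dx,\qquad
\Phi(y)=\Big(\frac{-1}{\pi}\Big)^m\int_y^\infty\frac{G^{(m)}(y')}{\sqrt{y'-y}}\,dy'.
\end{equation}
The Selberg transform of $k$ is $\hat g(t)=\int_\R g(u)e^{itu}du$, and
\begin{equation}\label{pretrace}
\sum_{\g\in\G}k(d(z,\g w))=\sum_ja_j\hat g(t_j).
\end{equation}
Let $\omega=\pi^\rho/\Gamma(\rho+1)$ be the volume of the unit ball in $\R^{n-1}$. The first formula in (\ref{Abel}) shows that the indicator function of the ball of radius $r$ has transform
\begin{equation}\label{ball}
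h_r(t)=2\omega\int_0^r(2\cosh r-2\cosh u)^\rho\cos(tu)\,du.
\end{equation}

Define $K(v)=(1-e^{-v})^\rho$ for $v>0$ and $K(v)=0$ for $v\leq0$, and put $\kappa=K'$. We integrate by parts in (\ref{ball}) and substitute $u=r-v$. Since
\begin{equation*}
2\cosh r-2\cosh(r-v)=e^r(1-e^{-v})(1-e^{v-2r}),
\end{equation*}
this gives
\begin{equation}\label{ball2}
e^{-\rho r}h_r(t)=\frac{2\omega}{t}\int_0^r\kappa(v)(1-e^{v-2r})^{\rho-1}(1-e^{2v-2r})\sin(t(r-v))\,dv.
\end{equation}
For $r\geq1$ and $0\leq v\leq r$ the product of the two middle factors is $1+O(e^{2v-2r})$. Also $\kappa$ is integrable, and $\kappa(v)\ll e^{-v}$ for $v\geq1$. Hence for $r\geq1$ and $t>0$
\begin{equation}\label{model}
e^{-\rho r}h_r(t)=H(r,t)+O(e^{-r}/t),
\end{equation}
where
\begin{equation}\label{H}
H(r,t)=\frac{2\omega}{t}\int_0^\infty\kappa(v)\sin(t(r-v))\,dv=\frac{2\omega}{t}\,\Im\big(e^{itr}\,\overline{\hat\kappa(t)}\big).
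\end{equation}
Note that $H(r,t)$ is defined for all real $r$. The beta integral and Stirling's formula give
\begin{equation}\label{Stirling}
\hat\kappa(t)=\frac{\Gamma(\rho+1)\Gamma(1-it)}{\Gamma(\rho+1-it)}\sim\Gamma(\rho+1)e^{i\pi\rho/2}t^{-\rho}\qquad(t\to+\infty).
\end{equation}
So for $t$ positive and bounded away from zero, and all real $r$ and $\tau$,
\begin{equation}\label{H-bounds}
H(r,t)\ll t^{-\rho-1},\qquad H(r+\tau,t)-H(r,t)\ll t^{-\rho-1}\abs{e^{it\tau}-1}.
\end{equation}

Fix an even smooth function $\psi\geq0$, supported in $[-1,1]$, with $\int\psi=1$ and $\hat\psi\geq0$. For $0<\e\leq1$ put $\psi_\e(u)=\e^{-1}\psi(u/\e)$. We shall compare the two functions
\begin{align*}
e_\e(R)&=\int\psi_\e(R-r)e^{-\rho r}E(r)\,dr&&(R\geq2),\\
f_\e(r)&=\sum_{t_j>0}a_j\hat\psi(\e t_j)H(r,t_j)&&(r\in\R).
\end{align*}
The series converges absolutely and uniformly, so $f_\e$ is almost periodic in the sense of Bohr.

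\begin{lemma}\label{transfer}
For $R\geq2$ and $e^{-R/(4n)}\leq\e\leq1$ we have $e_\e(R)=f_\e(R)+O(e^{-R/2})$.
\end{lemma}
\begin{proof}
The kernel $k(x)=\int_x^\infty\psi_\e(R-r)e^{-\rho r}dr$ is smooth. It is constant for $x\leq R-1$ and vanishes for $x\geq R+1$. Its Selberg transform is
\begin{equation*}
h(t)=\int\psi_\e(R-r)e^{-\rho r}h_r(t)\,dr.
\end{equation*}
In (\ref{pretrace}) the terms with $\lambda_j\leq\rho^2$ reproduce the smoothed main term, and therefore $e_\e(R)=\sum_{t_j>0}a_jh(t_j)$.

Let $T=e^{R/(2n)}$. By (\ref{model}) we have $h(t)=\hat\psi(\e t)H(R,t)+O(e^{-R}/t)$. By (\ref{Weyl}) these errors add up to $O(e^{-R}T^n)=O(e^{-R/2})$ over $0<t_j\leq T$.

For $t>T$ we have $\e t\geq t^{1/2}$. The spherical functions with real parameter are bounded by $1$. Also $k^{(l)}\ll_le^{-\rho R}\e^{-l}$, and the support of $k$ has volume $O(e^{2\rho R})$. Hence for every integer $A\geq1$
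\begin{equation*}
\abs{h(t)}\leq(\rho^2+t^2)^{-A}\lVert\Delta^Ak\rVert_{L^1(\H^n)}\ll_Ae^{\rho R}(\e t)^{-2A}\leq e^{\rho R}t^{-A}.
\end{equation*}
The same bound holds for $\hat\psi(\e t)H(R,t)$. Taking $A$ large, we see that the terms with $t_j>T$ contribute $O(e^{-R})$ to both series.
\end{proof}

The next lemma is the main point of the paper.

\begin{lemma}\label{singularity}
Let $r_0>0$ be fixed. As $\e\to0$,
\begin{equation*}
f_\e(-r_0)=(-1)^m\frac{\nu(r_0)}{\pi(2\sinh r_0)^\rho}\log\frac1\e+O(1).
\end{equation*}
\end{lemma}
\begin{proof}
Choose $0<\eta<\min(r_0,1)/2$ such that $[r_0-2\eta,r_0+2\eta]$ contains no distance $d(z,\g w)$ other than $r_0$. Assume that $\e\leq\eta/4$. Put $K_\e=K*\psi_\e$ and
\begin{equation*}
g(u)=1-K_\e(\abs u-r_0).
\end{equation*}
This function is even, smooth, and equal to $1$ near $0$. By (\ref{H}) and an integration by parts, for $t>0$
\begin{equation}\label{negative}
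\hat\psi(\e t)H(-r_0,t)=-\frac{2\omega}{t}\int_0^\infty K_\e'(u-r_0)\sin(tu)\,du=-\omega\,\hat g(t).
\end{equation}

Let $\chi$ be an even smooth function which equals $1$ for $\abs{\abs u-r_0}\leq\eta/2$ and vanishes for $\abs{\abs u-r_0}\geq\eta$. Write $g_1=\chi g$ and $g_2=(1-\chi)g$. Each derivative of $g_2$ is $O(e^{-\abs u})$ uniformly in $\e$. Hence $\hat g_2$ decays rapidly on the real line, uniformly in $\e$, and $\sum_{t_j>0}a_j\hat g_2(t_j)=O(1)$. The function $g_1$ is bounded and has fixed compact support, so the finitely many terms $a_j\hat g_1(t_j)$ with $\lambda_j\leq\rho^2$ are $O(1)$. Let $k_1$ and $G_1$ correspond to $g_1$ under (\ref{Abel}). Then (\ref{negative}) and (\ref{pretrace}) give
\begin{equation}\label{geometric}
f_\e(-r_0)=-\omega\sum_{\g\in\G}k_1(d(z,\g w))+O(1).
\end{equation}

We have $k_1(r)=0$ for $r\geq r_0+\eta$. If $r\leq r_0-2\eta$, the support of $G_1$ lies at a distance $\gg1$ from $2\cosh r$. Then $m$ integrations by parts in (\ref{Abel}) show that $k_1(r)=O(1)$. Only finitely many $\g$ fall in this range, so it remains to evaluate
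\begin{equation}\label{k1}
k_1(r_0)=\Big(\frac{-1}{\pi}\Big)^m\int_{r_0}^{r_0+\eta}\frac{(D^mg_1)(u)\,2\sinh u}{\sqrt{2\cosh u-2\cosh r_0}}\,du,\qquad D=\frac1{2\sinh u}\frac d{du}.
\end{equation}

For $v\geq0$ the function $K(v)$ is $v^{m-1/2}$ times a smooth function which equals $1$ at $0$. Therefore $K,K',\dots,K^{(m-1)}$ are locally absolutely continuous on $\R$, and
\begin{equation*}
K^{(m)}(v)=c_mv^{-1/2}+O(1)\quad(0<v\leq2),\qquad c_m=\frac{\Gamma(\rho+1)}{\sqrt\pi}.
\end{equation*}
It follows that on $[0,1]$ the derivatives of $K_\e$ of order less than $m$ are $O(1)$, while
\begin{equation*}
K_\e^{(m)}(v)=\begin{cases}O(\e^{-1/2})&\textrm{if }0\leq v\leq2\e,\\ c_mv^{-1/2}+O(1+\e v^{-3/2})&\textrm{if }2\e\leq v\leq1.\end{cases}
\end{equation*}
Write $u=r_0+v$ with $0<v\leq\eta$. Then
\begin{equation*}
(D^mg_1)(u)=-\chi(u)(2\sinh u)^{-m}K_\e^{(m)}(v)+O(1)
\end{equation*}
and
\begin{equation*}
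\frac{\chi(u)(2\sinh u)^{1-m}}{\sqrt{2\cosh u-2\cosh r_0}}=(2\sinh r_0)^{-\rho}v^{-1/2}(1+O(v)).
\end{equation*}
We insert these in (\ref{k1}). The range $v\leq2\e$ and all the error terms contribute $O(1)$, and we obtain
\begin{equation*}
k_1(r_0)=-\Big(\frac{-1}{\pi}\Big)^m\frac{c_m}{(2\sinh r_0)^\rho}\int_{2\e}^\eta\frac{dv}v+O(1).
\end{equation*}
This term occurs $\nu(r_0)$ times in (\ref{geometric}). Since $\omega c_m\pi^{-m}=1/\pi$, the lemma follows.
\end{proof}

We now move this large value to a positive radius. Let $T\geq1$, let $J$ be the number of indices with $0<t_j\leq T$, let $q\geq2$ be an integer, and let $R_0>0$. Dirichlet's theorem, applied to the numbers $R_0t_j/2\pi$, gives an integer multiple $\tau$ of $R_0$ with
\begin{equation}\label{Dirichlet}
R_0\leq\tau\leq R_0q^J,\qquad\abs{e^{it_j\tau}-1}\leq\frac{2\pi}q\quad(0<t_j\leq T).
\end{equation}
Fix $0<\delta<1$. For large $Y$ we take
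\begin{equation*}
T=\frac{(\log Y)^{1/n}}{\log\log Y},\qquad q=\lceil T^n\rceil,\qquad\e=T^{\delta-1},\qquad R_0=\sqrt Y+r_0+1.
\end{equation*}
By (\ref{Weyl}) we have $J\log q\ll T^n\log T=o(\log Y)$. Hence $R'=\tau-r_0$ lies in $[\sqrt Y+1,Y-1]$. For $t>T$ we have $\e t\geq t^\delta$. So (\ref{Weyl}), (\ref{H-bounds}) and (\ref{Dirichlet}) give
\begin{equation*}
f_\e(R')-f_\e(-r_0)\ll\frac1q\sum_{0<t_j\leq T}\abs{a_j}+\sum_{t_j>T}\abs{a_j}\hat\psi(\e t_j)\ll_\delta1.
\end{equation*}
Since $\log(1/\e)\sim(1-\delta)n^{-1}\log\log Y$, Lemmas \ref{transfer} and \ref{singularity} now yield
\begin{equation*}
(-1)^me_\e(R')=\big(1-\delta+o(1)\big)\frac{\nu(r_0)}{n\pi(2\sinh r_0)^\rho}\log\log Y.
\end{equation*}
The left side is the average of $(-1)^me^{-\rho R}E(R)$ against a probability measure on $[R'-1,R'+1]$. Taking $\delta$ small, we obtain the first assertion of Theorem \ref{even}.

For the second assertion, use Lemma \ref{singularity} to fix an $\e$ with $(-1)^mf_\e(-r_0)>V+2$. Since $f_\e$ is almost periodic, the set where $(-1)^mf_\e>V+1$ meets every interval of some fixed length. By Lemma \ref{transfer} we have $(-1)^me_\e>V$ at all sufficiently large points of this set. Each such point lies within distance $1$ of an $R$ with $(-1)^mE(R)\geq Ve^{\rho R}$. This completes the proof of Theorem \ref{even}.\qed

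\section{Proof of Theorem \ref{main}}
The cocompact case is Theorem \ref{even} with $n=2$. Let now $\G$ be a cofinite Fuchsian group with cusps $\ca$ and Eisenstein series $E_\ca(z,s)$. The bound (\ref{Weyl}) still holds \cite[Chapter 7]{Iwaniec}. The right side of (\ref{pretrace}) acquires the extra term
\begin{equation*}
\int_0^\infty\hat g(t)b(t)\,dt,\qquad b(t)=\frac1{2\pi}\sum_\ca\Re\big(E_\ca(z,\tfrac12+it)\overline{E_\ca(w,\tfrac12+it)}\big),
\end{equation*}
and $b$ is smooth on $[0,\infty)$. We first show that this term is harmless provided that
\begin{equation}\label{Eis}
\int_1^\infty\abs{E_\ca(p,\tfrac12+it)}^2t^{-3/2}dt<\infty\qquad\textrm{for all }\ca\textrm{ and }p\in\{z,w\}.
\end{equation}
We keep the definition of $f_\e$ as a sum over the discrete spectrum.

In the proof of Lemma \ref{transfer} the extra term is an average of $e^{-r/2}\int_0^\infty h_r(t)b(t)dt$ over $\abs{r-R}\leq1$. For $r,t\geq1$ we have $h_r(t)\ll e^{r/2}t^{-3/2}$ \cite[Lemma 2.4]{Chamizo}. So the range $t\geq1$ contributes $O(1)$ by (\ref{Eis}). Since $b(t)=b(0)+O(t)$ on $[0,1]$, we have
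\begin{equation*}
\int_0^1b(t)\frac{\sin(ty)}t\,dt=O(1)
\end{equation*}
uniformly in $y\in\R$. By (\ref{ball2}) the range $t\leq1$ therefore also contributes $O(1)$. Thus Lemma \ref{transfer} holds with the error term $O(1)$.

In the proof of Lemma \ref{singularity} the extra term is $\int_0^\infty\hat g_1(t)b(t)dt$. Here $\hat g_1=O(1)$, and for $t\geq1$ we have $\hat g_1(t)=\hat g(t)-\hat g_2(t)\ll t^{-3/2}$ by (\ref{negative}) and (\ref{H-bounds}). The extra term is $O(1)$, so Lemma \ref{singularity} holds as stated. The deduction of the first assertion of Theorem \ref{even} tolerates an error $O(1)$, and it gives Theorem \ref{main} for every group satisfying (\ref{Eis}).

It remains to verify (\ref{Eis}) for congruence groups. We use the following rough mean value estimate.

\begin{lemma}\label{Epstein}
Let $Q$ be a real positive definite binary quadratic form, let $C$ be a residue class in $\Z^2$ modulo some positive integer, and let $Z(s)$ be the continuation of $\sum_{0\neq\xi\in C}Q(\xi)^{-s}$. Then for $T\geq2$
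\begin{equation*}
\int_T^{2T}\abs{Z(\tfrac12+it)}^2dt\ll_{Q,C}T^{25/17}\log T.
\end{equation*}
\end{lemma}
\begin{proof}
Let $A(x)=\#\{0\neq\xi\in C\mid Q(\xi)\leq x\}$. By Huxley's theorem \cite{Huxley}, the number of integer points in any translate of a fixed ellipse dilated by a factor $M\geq1$ is its area plus $O(M^{131/208+\epsilon})$, for every $\epsilon>0$. Hence $A(x)=c_0x+P(x)$ with $P(x)\ll x^\theta$ for all $x>0$, where $\theta=8/25$. Near $0$ we have $P(x)=-c_0x$. It follows that
\begin{equation*}
Z(s)=s\int_0^\infty P(x)x^{-s-1}dx\qquad(\theta<\Re(s)<1).
\end{equation*}
Put $\phi(x)=P(e^{1/T}x)-P(x)$. The corresponding transform of $\phi$ is $(e^{s/T}-1)Z(s)/s$. For $s=\frac12+it$ with $T\leq t\leq2T$ we have $\abs{e^{s/T}-1}\gg1$. So Plancherel's theorem gives
\begin{equation*}
\int_T^{2T}\abs{Z(\tfrac12+it)}^2dt\ll T^2\int_0^\infty\phi(x)^2\frac{dx}{x^2}.
\end{equation*}

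Let $U=T^{1/(1-\theta)}=T^{25/17}$. The range $x\geq U$ contributes $O(U^{2\theta-1})$ to the last integral. For $x\leq U$ we write $\phi(x)=B(x)+O(x/T)$, where
\begin{equation*}
0\leq B(x)=A(e^{1/T}x)-A(x)\ll x/T+x^\theta\ll U^\theta.
\end{equation*}
A given $\xi$ is counted by $B(x)$ only when $e^{-1/T}Q(\xi)\leq x<Q(\xi)$. Hence
\begin{equation*}
\int_0^UB(x)\frac{dx}{x^2}\ll\frac1T\sum_{0<Q(\xi)\leq eU}\frac1{Q(\xi)}\ll\frac{\log T}T.
\end{equation*}
The range $x\leq U$ therefore contributes $O(U^\theta T^{-1}\log T+UT^{-2})$. Since $U^{2\theta-1}=U^\theta T^{-1}=UT^{-2}$, the lemma follows.
\end{proof}

Suppose that $\G$ contains the principal congruence subgroup of level $\ell$. Fix $p\in\H^2$ and put $Q(\xi)=\abs{\xi_1p+\xi_2}^2$. For $\Re(s)>1$ we have
\begin{equation*}
E_\ca(p,s)=\tfrac12\big(c_\ca\Im(p)\big)^s\sum_\xi Q(\xi)^{-s},
\end{equation*}
where $c_\ca>0$ and $\xi$ runs over one orbit of primitive row vectors under the preimage of $\G$ in $\mathrm{SL}_2(\Z)$. The principal congruence subgroup acts transitively on the primitive vectors in a residue class modulo $\ell$. So the orbit is the set of primitive vectors in a union $S$ of such classes, each of which contains a primitive vector. By M\"obius inversion the sum over $\xi$ equals
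\begin{equation*}
\sum_{(l,\ell)=1}\frac{\mu(l)}{l^{2s}}\sum_{\xi\neq0,\ l\xi\in S}Q(\xi)^{-s}.
\end{equation*}
The inner sum depends only on $l$ modulo $\ell$. Expanding in Dirichlet characters $\chi$ modulo $\ell$, we obtain a finite linear combination of quotients $Z(s)/L(2s,\chi)$ with $Z$ as in Lemma \ref{Epstein}. This identity continues to the line $\Re(s)=1/2$. There $1/L(1+2it,\chi)\ll\log t$ for large $t$ \cite[Theorem 11.4]{MV}. Hence for large $T$
\begin{equation*}
\int_T^{2T}\abs{E_\ca(p,\tfrac12+it)}^2dt\ll T^{25/17}(\log T)^3.
\end{equation*}
As $25/17<3/2$, this proves (\ref{Eis}), and with it Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{diagonal}}
Here $n=2$ and $a_j=u_j(z)^2\geq0$. We follow the strategy of \cite{PR}, but apply Dirichlet's theorem with a fixed accuracy.

Take $g=\psi_\e$ in the pre-trace formula. The corresponding kernel is supported in $[0,\e]$. For small $\e$ the geometric side is therefore a positive integer multiple of
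\begin{equation*}
k(0)=\frac1{4\pi}\int_\R\hat\psi(\e t)\,t\tanh(\pi t)\,dt\gg\e^{-2}.
\end{equation*}
The eigenvalues $\lambda_j\leq1/4$ contribute $O(1)$. The continuous spectrum, if there is any, contributes $O(\e^{-3/2})$ by (\ref{Eis}). By (\ref{Weyl}) the terms with $t_j>B/\e$ contribute $O(B^{-1}\e^{-2})$ for $B\geq1$. So for a large constant $B$ and all small $\e$
\begin{equation*}
\sum_{0<t_j\leq B/\e}a_j\hat\psi(\e t_j)\gg\e^{-2}.
\end{equation*}
By (\ref{H}) and (\ref{Stirling}) we have $H(0,t)\sim-\sqrt{2\pi}\,t^{-3/2}$ as $t\to\infty$. Since $a_j\hat\psi(\e t_j)\geq0$, there is a $c_1>0$ such that $f_\e(0)\leq-c_1\e^{-1/2}$ for all small $\e$.

Now choose $\tau$ as in (\ref{Dirichlet}) with $T=q/\e$ and $R_0=\sqrt Y$. Using (\ref{Weyl}), (\ref{H-bounds}) and $\hat\psi(\e t)\ll(\e t)^{-1}$ we find
\begin{equation*}
f_\e(\tau)-f_\e(0)\ll\frac1q\sum_{0<t_j\leq T}a_jt_j^{-3/2}+\frac1\e\sum_{t_j>T}a_jt_j^{-5/2}\ll q^{-1/2}\e^{-1/2}.
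\end{equation*}
We fix $q$ so large that $f_\e(\tau)\leq-\frac12c_1\e^{-1/2}$. Since $J\ll(q/\e)^2$, we may take $\e=c_2(\log Y)^{-1/2}$ with a constant $c_2$ so large that $q^J\leq Y^{1/3}$. Then $\sqrt Y\leq\tau\leq Y^{5/6}$. Lemma \ref{transfer}, with the error term $O(1)$ if there are cusps, gives
\begin{equation*}
e_\e(\tau)\leq-c_3(\log Y)^{1/4}
\end{equation*}
for some $c_3>0$ and all large $Y$. Hence there is an $R$ with $\abs{R-\tau}\leq1$ and $E(R)\leq-c_3e^{R/2}(\log R)^{1/4}$. Letting $Y\to\infty$ proves Theorem \ref{diagonal}.\qed

\end{document}
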